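# A short proof of the local optimality of double-lattice packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallus and Kusner proved that a double-lattice packing of a convex polygon which is an isolated local maximum of density among double lattices is, apart from two exceptional cases, a local maximum among all packings. We give a short, self-contained proof. One identity for the area of a parallelogram replaces both their case analysis of the contacts and their linear-programming computation.

## 1. Introduction

G. Kuperberg and W. Kuperberg [4] and Mount [6] showed that a densest double-lattice packing of a planar convex body is generated by a half-length parallelogram. Kusner [5] proved that this packing is locally optimal for the regular pentagon, and Hales and Kusner [2] later proved by computer that it is globally optimal. For general convex polygons, local optimality is due to Kallus and Kusner [3]. We know of no other proof of their theorem.

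### Definitions

We follow [3]. Let $K$ be a convex polygon with $0$ in its interior. A *packing* is a set $\Xi$ of isometries such that the polygons $\xi K$, $\xi\in\Xi$, have disjoint interiors. It is *saturated* if no further copy of $K$ fits. Its *(lower) mean area* is
$$\liminf_{t\to\infty}\ \frac{\pi t^2}{\#\{\xi\in\Xi:|\xi(0)|\le t\}}.$$
Smaller mean area means greater density.

Regard isometries as $3\times3$ matrices with the Frobenius norm. A packing $\Xi'$ is *$(R,\varepsilon)$-close* to $\Xi$ if there is a bijection $\xi\mapsto\xi'$ such that
$$\|(\xi^{-1}\psi)(\xi'^{-1}\psi')^{-1}-I\|<\varepsilon\quad\text{whenever } |\xi(0)-\psi(0)|\le 2R\ \text{ or }\ |\xi'(0)-\psi'(0)|\le 2R. \tag{1}$$
A saturated periodic packing $\Xi$ is *strongly extreme* if, for some $R,\varepsilon>0$, no $(R,\varepsilon)$-close packing has smaller mean area. The competing packings need not be periodic. Changing the origin or the scale affects only the values of $R$ and $\varepsilon$.

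A *double lattice* is a group generated by the half-turns about three non-collinear points. Nearby double lattices are obtained by moving these points slightly.

Put $D=K-K$. An *affine diameter* is a chord $p_4p_1$ of $K$ with $d=p_1-p_4\in\partial D$. A *half-length parallelogram* belonging to $d$ is a nondegenerate parallelogram $P=p_2p_3p_5p_6$, labelled counterclockwise, with vertices on $\partial K$ and
$$p_2-p_3=p_6-p_5=d/2 .$$
The half-turns about its vertices generate a double lattice $\Xi_P$. We call $P$ *exceptional* if one of the following holds for some affine diameter with $p_1-p_4=d$.

* **Type I.** The points $p_2,p_6$ are interior to two edges meeting at $p_1$, and $p_3,p_5$ are interior to two edges meeting at $p_4$.
* **Type II.** The point $p_2$ is a vertex of $K$, and $p_3,p_4$ are interior to the same edge; or the same holds with $(p_2,p_3,p_4)$ replaced by $(p_3,p_2,p_1)$, $(p_5,p_6,p_1)$ or $(p_6,p_5,p_4)$.

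A further variant of type I, with non-unique diameter, is also excluded in [3]. We do not need to exclude it. A local extremum is called *isolated* if it is strict.

> **Theorem.** Let $K$ be a convex polygon.
>
> (i) If $P$ is an isolated local minimum of area among half-length parallelograms and is not exceptional, then $\Xi_P$ is strongly extreme.
>
> (ii) Every isolated local maximum of density among double-lattice packings of $K$ equals $\Xi_P$ for some isolated local minimum $P$ of area among half-length parallelograms. Hence it is strongly extreme unless $P$ is exceptional.

Kallus and Kusner state their theorem with the hypothesis of (ii) and prove it under the hypothesis of (i). Sections 2–5 prove (i). Section 6 supplies the link between the two hypotheses.

### What is new

The proof in [3] first analyses the break points of Mount's parametrization by trigonometric case distinctions. It then linearizes a program with nine variables and nine constraints, computes the null vectors, rank and dual solution of the resulting system, and returns to the nonlinear problem through a slicing theorem. We replace these steps by three observations.

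1. The change in area of a parallelogram is exactly a sum of five linear "gaps" and one cross product (identity (3)). This identity also locates the contact points.
2. Rotating one polygon against another at an edge-to-edge contact opens a gap of first order. This gap absorbs all error terms.
3. What remains is linear in the rotation angles, and *every* such linear term cancels between neighbouring cells. Its coefficients are never needed.

From [3] we keep the quadrilateral cell, the idea of corrections that cancel between cells (for which [3] refers to Hales), and the observation that the one neutral motion runs through half-length parallelograms. Inequality (4) appears there in trigonometric form. The normals in (3) play the role of an equilibrium stress in rigidity theory [1]. No result of these papers is assumed.

## 2. Half-length parallelograms

This section recalls the construction of [4]. The centres of the half-turns in a double lattice form a translate $L$ of a lattice, and its translation vectors form the lattice $\Lambda=2(L-L)$. The mean area is $2\det L$. The double lattice is a packing if and only if
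$$L\cap\operatorname{int}K=\emptyset\quad\text{and}\quad\Lambda\cap\operatorname{int}D=\{0\}. \tag{2}$$

Fix an affine diameter. Rotate and scale so that $d=(2,0)$, and let $y_0$ be the height of the diameter. The length $w(y)$ of the section of $K$ at height $y$ is concave, with maximum $w(y_0)=2$. Write
$$\{w\ge1\}=[y_-,y_+],\qquad h=y_+-y_- .$$
Concavity gives two facts.

* We have $w>1$ on $(y_-,y_+)$. So the half-length parallelograms belonging to $d$ are obtained by choosing unit chords at heights $y_+$ and $y_-$, and they have area $h$.
* If $K$ has a point at height $y$, then $w((y+y_0)/2)\ge1$. So $K$ lies in the strip $2y_--y_0\le y\le 2y_+-y_0$, of width $2h$. In particular $h\ge\frac14\operatorname{area}K$.

**Lemma 1.** *Take two horizontal rows of points with unit spacing, at heights $\ge y_+$ and $\le y_-$, both missing $\operatorname{int}K$. The half-turns about these points generate a packing.*

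*Proof.* The other rows of $L$ have heights $\ge y_++h$ or $\le y_--h$, so they miss $\operatorname{int}K$. The horizontal vectors of $\Lambda$ are the integer multiples of $d$. The others have vertical component at least $2h$ in absolute value. Thus (2) holds. ∎

In particular $\Xi_P$ is a packing, of mean area $2h$. It is also saturated. Indeed, the images of $P$ under $\Xi_P$ are the black cells of a checkerboard of parallelograms. An additional copy of $K$ would have to lie in one white cell, whose area is $\operatorname{area}P<\operatorname{area}K$.

## 3. The area identity

In Sections 3–5, $P$ satisfies the hypotheses of (i), $d=(2,0)$, and the origin is the centre of $P$. We write $x\times y=\det(x,y)$.

If $d$ is interior to an edge of $D$ with outer normal $n$, that edge is $K^+-K^-$, where $K^\pm$ are the faces of $K$ with outer normals $\pm n$. At least one of these faces is an edge. In this case we choose the diameter with $p_1$ and $p_4$ in the relative interiors of $K^+$ and $K^-$.

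We have $w(y_\pm)=1$, since otherwise a side of $P$ could slide along a horizontal edge of $K$ without changing the area. So $P$ is the only half-length parallelogram belonging to $d$. Also, each vertex $p_i$ of $P$ is an endpoint of a horizontal section of $K$, so $K$ has a non-horizontal supporting line $\ell_i$ there. Choose any four such lines.

Let $(1,\alpha)$ and $(-1,\beta)$ be outer normals of $\ell_2$ and $\ell_3$. Then
$$0\le(1,\alpha)\cdot(p_2-p_1)+(-1,\beta)\cdot(p_3-p_4)=-1+(\alpha+\beta)(y_+-y_0).$$
Thus $y_+>y_0$ and $\alpha+\beta>0$. Dividing the two normals by $\alpha+\beta$ gives outer normals $n_2,n_3$ with
$$n_2+n_3=(0,1),\qquad 0<-n_3\cdot d\le2(y_+-y_0).$$
Equality holds only if $p_1\in\ell_2$ and $p_4\in\ell_3$. In the same way, $y_-<y_0$ and there are outer normals $n_5,n_6$ of $\ell_5,\ell_6$ with
$$n_5+n_6=(0,-1),\qquad 0<-n_5\cdot d\le 2(y_0-y_-).$$

For $u=(a,b,v)\in(\mathbb R^2)^3$, let $P(u)$ be the parallelogram with vertices
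$$p_2+\tfrac12a,\qquad p_3+\tfrac12(a-v),\qquad p_5+\tfrac12(b-v),\qquad p_6+\tfrac12 b .$$
Every parallelogram has this form. Twice its signed area is
$$F(u)=\tfrac12(d+v)\times(2p_2-2p_6+a-b).$$
Define a vector $m$ by $m\cdot v=(n_3+n_5)\cdot v+v\times(p_2-p_6)$. Since $\frac12d\times(a-b)=(n_2+n_3)\cdot a+(n_5+n_6)\cdot b$, expanding $F$ gives
$$\boxed{F(u)-2h=m\cdot v+n_2\cdot a+n_3\cdot(a-v)+n_5\cdot(b-v)+n_6\cdot b+\tfrac12\,v\times(a-b).} \tag{3}$$
Call the five linear terms $G_1,G_2,G_3,G_5,G_6$, in this order, and the quadratic term $Q$. Since $d\times(p_2-p_6)=2h$, the bounds on $n_3$ and $n_5$ give
$$m\cdot d\ge0,\quad\text{with equality only if } p_1\in\ell_2\cap\ell_6\text{ and }p_4\in\ell_3\cap\ell_5. \tag{4}$$

**Lemma 2.** *The points $p_2,p_3,p_5,p_6$ are interior to edges of $K$. The point $d$ is interior to an edge of $D$, and $m$ is a nonzero outer normal of that edge.*

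*Proof.* Let $e$ be either of the two directions in which $\partial D$ leaves $d$. For small $t>0$, take a half-length parallelogram $P(u)$ belonging to $d+te$, so that $v=te$. These parallelograms have area at least $\frac14\operatorname{area}K$. Every limit of them as $t\to0$ is therefore a half-length parallelogram belonging to $d$, and so equals $P$. Hence $u\to0$.

The vertices of $P(u)$ lie in $K$, so $G_2,G_3,G_5,G_6\le0$. Minimality and (3) give $0\le t\,m\cdot e+o(t)$. Thus $m\cdot e\ge0$ for both directions $e$.

If $d$ is a vertex of $D$, then $-d$ is a strictly positive combination of these two directions, and (4) forces $m=0$. Otherwise the two directions are opposite, and $m$ is orthogonal to them. So, *for every choice of the lines $\ell_i$*,
$$m=0,\quad\text{or}\quad d\text{ is interior to an edge of }D\text{ with outer normal }m. \tag{5}$$

Suppose that $p_2$ is a vertex of $K$. Turn $\ell_2$ about $p_2$, keeping the other three lines fixed. Since $n_2+n_3$ is constant, $n_3$ changes its length, so $m$ changes by a nonzero vector normal to $\ell_3$. By (5), $d$ is interior to an edge of $D$, and $\ell_3$ is parallel to that edge. This holds for every choice of $\ell_3$, so $p_3$ is interior to an edge of $K$. As $n_3\cdot d<0$, this edge is $K^-$, which has $p_4$ in its interior. Thus $P$ is of type II, a contradiction. By symmetry, none of $p_2,p_3,p_5,p_6$ is a vertex of $K$.

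Suppose that $m=0$. By (4), $p_1\in\ell_2\cap\ell_6$ and $p_4\in\ell_3\cap\ell_5$. As $P$ is not of type I, one of these pairs of lines coincides, say $\ell_3=\ell_5$. Then $p_3,p_4,p_5$ are interior to one edge. The ends of an affine diameter lie on parallel supporting lines, so every chord from this edge to $p_1$ is an affine diameter. Sliding the side $p_3p_5$ along the edge therefore gives other half-length parallelograms of the same area, a contradiction. So $m\neq0$, and (5) completes the proof. ∎

By Lemma 2, if $u$ is small and all five $G_i(u)$ vanish, then $P(u)$ is a half-length parallelogram, and so $Q(u)=F(u)-2h\ge0$. By homogeneity, $Q\ge0$ on the common kernel $Z$ of the $G_i$.

Write an arbitrary $u$ as $u_0+u_1$ with $u_0\in Z$ and $u_1\in Z^\perp$. Then $Q(u)\ge Q(u_0)-O(|u||u_1|)$, and $\sum|G_i|$ is a norm on $Z^\perp$. Hence
$$Q(u)\ge-O\Big(|u|\sum_i|G_i(u)|\Big). \tag{6}$$
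Here and below, implied constants depend only on $K$ and $P$.

## 4. Four polygons around a cell

Let $\gamma_W$ be the identity, $\gamma_E$ the translation by $d$, and $\gamma_N,\gamma_S$ the half-turns about $p_2,p_6$. All four belong to $\Xi_P$. Put $K_X=\gamma_XK$ and $o_X=\gamma_X(0)$. The points
$$o_W=0,\qquad o_S=2p_6,\qquad o_E=d,\qquad o_N=2p_2$$
are the west, south, east and north vertices of a parallelogram $C$, the *cell*.

Keep $K_W$ fixed and move the other three polygons by
$$\mu_X(x)=o_X+u_X+\rho_{\phi_X}(x-o_X),$$
where $\rho_\phi$ is the rotation through $\phi$. Set $u_W=0$, $\phi_W=0$, and
$$u=(a,b,v)=(u_N,u_S,u_E),\qquad \phi=(\phi_N,\phi_S,\phi_E).$$
The area of the quadrilateral with vertices $o_X+u_X$ is half the cross product of its diagonals. This is exactly $F(u)$.

**Lemma 3.** *There is a linear form $T$ such that, whenever $u$ and $\phi$ are sufficiently small and the four polygons $\mu_XK_X$ have disjoint interiors,*
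$$F(u)\ge 2h-T(\phi).$$

*Proof.* Let $|u|,|\phi|\le\varepsilon$. Before the motion there are the following five contacts. In each, $K_X$ touches $K_Y$ at a point $z$, where $K_X$ has outer normal $n$.

| $i$ | $X,Y$ | $z$ | $n$ |
|---|---|---|---|
| 1 | $W,E$ | $p_1$ | $m$ |
| 2 | $W,N$ | $p_2$ | $n_2$ |
| 3 | $E,N$ | $p_3+d$ | $n_3$ |
| 5 | $E,S$ | $p_5+d$ | $n_5$ |
| 6 | $W,S$ | $p_6$ | $n_6$ |

If $p_1$ is a vertex of $K$, then $p_4$ is interior to the edge $K^-$. In that case, exchange $X$ and $Y$ in the first row and use $n=-m$. By Lemma 2, $z$ is now interior to an edge of $K_X$ in every row. Moreover $G_i(u)=n\cdot(u_Y-u_X)$.

Near $z$, the polygon $K_X$ coincides with a half-plane. So there is a fixed $\kappa>0$ such that, for small $\varepsilon$, non-overlap implies
$$(\rho_{\phi_X}n)\cdot(\mu_Yx-\mu_Xz)\ge0\qquad\text{for all }x\in K_Y\text{ with }|x-z|\le\kappa. \tag{7}$$
Let $g_i\ge0$ be the left side at $x=z$, and put $g=\sum_i g_i$.

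For $i\ne1$, the polygon $K_Y$ is the image of $K_X$ under the half-turn about $z$. So (7) applies to both points at distance $\kappa$ from $z$ along the line of contact, and gives
$$g_i\ge\kappa\,|n|\,|\sin(\phi_Y-\phi_X)| .$$
These four contacts connect all four polygons, so $|\phi|=O(g)$.

Expanding the rotations in the definition of $g_i$ gives
$$g_i=G_i(u)+T_i(\phi)+O(\varepsilon|\phi|),$$
where $T_i(\phi)=\phi_Y\,(z-o_Y)\times n-\phi_X\,(z-o_X)\times n$ is linear. In particular $G_i(u)=O(g)$. With $T=\sum_i T_i$, (3) and (6) now yield
$$F(u)-2h=\sum_iG_i(u)+Q(u)\ \ge\ g-T(\phi)-O(\varepsilon g)\ \ge\ -T(\phi)$$
for sufficiently small $\varepsilon$. ∎

## 5. Summing over the cells: proof of (i)

The group $\Xi=\Xi_P$ is generated by the half-turns about the midpoints of the sides of $C$. The cells $\xi C$, $\xi\in\Xi$, form a parallelogram grid, each cell occurring once.

Put $R=1+\operatorname{diam}C$, and let $\Xi'$ be a packing that is $(R,\varepsilon)$-close to $\Xi$, with $\varepsilon$ small. Let $C'_\xi$ be the quadrilateral with the four vertices $(\xi\gamma_X)'(0)$. By (1), the motions
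$$\mu_X=\xi'^{-1}(\xi\gamma_X)'\gamma_X^{-1}$$
are within $O(\varepsilon)$ of the identity. Moreover $\mu_W$ is the identity, and the polygons $\mu_XK_X$ do not overlap. Let $\phi^\xi$ be the vector of their rotation angles. Then $C'_\xi$ is convex, has diameter at most $R$, and by Lemma 3
$$\operatorname{area}C'_\xi\ge2h-T(\phi^\xi). \tag{8}$$

**The quadrilaterals do not overlap.** If $C'_\xi$ meets $C'_\psi$, all their vertices lie within $2R$ of $\xi'(0)$. By (1), the isometry $\xi\xi'^{-1}$ carries these vertices to within $O(\varepsilon)$ of the corresponding vertices of $\xi C$ and $\psi C$. Two distinct cells of a parallelogram grid still have disjoint interiors after the grid points are moved slightly.

**The linear terms cancel.** For $|\xi(0)-\psi(0)|\le 2R$, the linear part of $\xi'^{-1}\psi'$ is $\pm\rho_\theta$ for a unique small angle $\theta=\theta(\xi,\psi)$. We have
$$\theta(\psi,\xi)=-\theta(\xi,\psi),\qquad \phi^\xi_Y-\phi^\xi_X=\theta(\xi\gamma_X,\xi\gamma_Y).$$
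Since $\phi_W=0$, every linear form in $\phi$ is a combination of the differences along the sides of $C$. So there are constants $c_{XY}$ with
$$T(\phi^\xi)=\sum_{XY\in\{WS,\,SE,\,EN\}}c_{XY}\,\theta(\xi\gamma_X,\xi\gamma_Y).$$
For each side $XY$, the element $\sigma=\gamma_Y\gamma_X^{-1}\in\Xi$ is a half-turn, so $\sigma\gamma_X=\gamma_Y$ and $\sigma\gamma_Y=\gamma_X$. Therefore the $XY$-terms of the adjacent cells $\xi C$ and $\xi\sigma C$ cancel.

**Counting.** Sum (8) over $\Xi_t=\{\xi:|\xi'(0)|\le t\}$. An uncancelled term belongs to a quadrilateral in the annulus $t-3R\le|x|\le t+R$. There are $O(t)$ of these, since they do not overlap and each has area at least $h$. Each term is bounded. Hence
$$\pi(t+R)^2\ \ge\ \sum_{\xi\in\Xi_t}\operatorname{area}C'_\xi\ \ge\ 2h\,\#\Xi_t-O(t).$$
So $\Xi'$ has mean area at least $2h$, which is the mean area of $\Xi$. This proves (i). ∎

## 6. From double lattices to parallelograms: proof of (ii)

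Let $\Xi$ be an isolated local maximum of density among double-lattice packings, with $L$ and $\Lambda$ as in Section 2. Thus $\det L$ is a strict local minimum subject to (2).

**Step 1: $\Lambda$ meets $\partial D$.** Suppose not, and choose a supporting line of $K$ at each point of $M=L\cap K$. Any small affine deformation of $L$ that keeps these points on their lines preserves (2).

No two points of $M$ are congruent modulo $\Lambda$, since $\Lambda\cap D=\{0\}$. So $\#M\le4$. No three are collinear: otherwise $M$ would contain three consecutive points of $L$ on a line, and the outer two would be congruent.

If $\#M\le3$, extend $M$ to three non-collinear points of $L$. Fix two of them and move the third along its line (along any line if it is not in $M$). Then $\det L$ is an affine function of the displacement and has no strict local minimum.

If $\#M=4$, then $M$ spans a convex quadrilateral containing no other point of $L$. Any three of its vertices span a triangle of area $\frac12\det L$, so it is a parallelogram of area $\det L$. Consider two opposite sides. If the lines at the ends of one of them are parallel, slide that side along them; the area is again affine. Otherwise dilate each of the two sides, with the same ratio $\lambda$, about the intersection of the lines at its ends. The signed area is a polynomial in $\lambda$ of degree at most two, zero at $\lambda=0$ and positive at $\lambda=1$. It has no local minimum at $\lambda=1$. Every case gives a contradiction.

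**Step 2: finding $P$.** Take $d\in\Lambda\cap\partial D$ and normalize as in Section 2. By (2), $d$ is primitive in $\Lambda$, so $L$ consists of horizontal rows with unit spacing. Such a row cannot miss $\operatorname{int}K$ if its height is in $(y_-,y_+)$. So there are two consecutive rows at heights $\ge y_+$ and $\le y_-$.

Suppose one of them has at most one point in $K$. Translate it slightly along a supporting line at that point, or horizontally if there is no such point. Choose the direction that does not increase the distance between the two rows. The row still misses $\operatorname{int}K$, so its height stays outside $(y_-,y_+)$. Lemma 1 then gives a different nearby packing that is at least as dense, a contradiction.

So each of the two rows has two consecutive points on $\partial K$. These four points form a half-length parallelogram $P$ with $\Xi=\Xi_P$. By Lemma 1, other half-length parallelograms near $P$ generate other double-lattice packings near $\Xi$, so they have larger area. This proves (ii). ∎

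**Remark.** Under the hypothesis of (ii), type I need not be excluded. If $P$ is of type I, then $K$ lies in the quadrilateral $K^*$ with vertices $p_1,\ 2p_2-p_1,\ p_4,\ 2p_6-p_1$, whose area is $2h$. If $K=K^*$, the packing is a tiling and no packing is denser.

Otherwise $K$ has height less than $2h$. Dilate the upper and lower sides of $P$ about the top and bottom vertices of $K^*$, with ratio $\lambda$ slightly greater than $1$. The vertices stay on $\partial K$, and $\lambda d\notin D$. The height comparisons in the proof of Lemma 1 hold with room to spare, so (2) still holds. But the new parallelogram has area $\lambda(2-\lambda)h<h$, contrary to the hypothesis.
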